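\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Coverage probability of the convex hull of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

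\begin{abstract}
Let $\K_T$ be the closed convex hull of a L\'evy process in $\R^d$, $d\ge2$, run until time $T$. For every process with transition densities and finite mean, we compute the Fourier--Laplace transform of $\P(z\in\K_T)$. It is a spherical integral of a Wiener--Hopf factor times a determinant. This extends Kabluchko's solution for standard Brownian motion to processes with drift and jumps. We also find the exact long-time asymptotics of $\P(z\notin\K_T)$ for all centered L\'evy processes and random walks with finite nonsingular covariance, and for symmetric processes attracted to a stable law. The same theorem shows that the hulls of two independent Brownian motions started at distance one are disjoint with probability asymptotic to $(\log T)^{d-1}/(\pi\,d!\,T)$. The proofs count facets of a Poisson zonoid, which we obtain from a combinatorial identity of Bolotin and Zaporozhets.
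\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $(X_t)_{t\ge0}$ be a L\'evy process in $\R^d$, $d\ge2$, with $X_0=0$ and $\E\ee^{\ii\ip\xi{X_t}}=\ee^{-t\psi(\xi)}$, and put
\[
 \K_T:=\overline{\conv}(X_t:0\le t\le T).
\]
The expected volume of $\K_T$ is known for symmetric stable processes of index greater than one~\cite{MW} and, more generally, whenever $X$ has finite mean~\cite{BZ1}. It is the integral of a finer characteristic, the \emph{coverage function} $z\mapsto\P(z\in\K_T)$. For standard planar Brownian motion, Kabluchko~\cite{K1} proved that
\begin{equation}\label{eq:planar}
 \P(z\in\K_1)=\frac4\pi\int_0^{\pi/2}\overline\Phi\Bigl(\frac{\|z\|}{\cos\theta}\Bigr)\dd\theta,
\end{equation}
where $\overline\Phi$ is the standard normal tail. In~\cite{K3}, building on~\cite{K2}, he found one-dimensional integral formulas in every dimension for standard Brownian motion and for the Brownian bridge from $0$ to $0$. He deduced that, for Brownian motion, $\P(z\notin\K_T)$ is asymptotic to an explicit multiple of $T^{-1/2}(\log T)^{d-1}$. He also showed that two independent Brownian hulls are disjoint with probability of order $T^{-1}(\log T)^{d-1}$.

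These results concern isotropic Gaussian processes. Here we determine the coverage function and its long-time behavior without assuming Gaussianity, isotropy or self-similarity.

\subsection{Main results}
For $q>0$, let
\[
 p_q(z):=\int_0^\infty q\ee^{-qT}\,\P(z\in\K_T)\dd T,
 \qquad
 \nu_q(\mathrm dx):=\int_0^\infty\frac{\ee^{-qt}}t\,\P(X_t\in\mathrm dx)\dd t.
\]
If $X_t$ has a density for every $t>0$, then $\nu_q$ has a density $n_q$. For $u\in\Sph$ and $\xi\in\R^d$ we then define
\begin{align}
 \phi_u(\xi)&:=\exp\biggl\{\int_{\ip xu>0}\bigl(\ee^{\ii\ip\xi x}-1\bigr)n_q(x)\dd x\biggr\},\label{eq:phi}\\
 M_u(\xi)&:=\int_{u^\perp}xx^{\mathsf T}\,\frac{\ee^{\ii\ip\xi x}-1}{\ii\ip\xi x}\,n_q(x)\dd x.\label{eq:M}
\end{align}
Thus $\phi_u$ is the Wiener--Hopf factor of $q/(q+\psi)$ belonging to the half-space $\{\ip xu>0\}$. In~\eqref{eq:M} we integrate against Lebesgue measure on $u^\perp$ and read the fraction as $1$ when $\ip\xi x=0$. We write $x$ in an orthonormal basis of $u^\perp$, so that $M_u(\xi)$ is a $(d-1)\times(d-1)$ matrix. Surface measure on $\Sph$ is denoted by $\mathrm du$, and $\omega_j:=2\pi^{j/2}/\Gamma(j/2)$ is the surface area of $\mathbb S^{j-1}$.

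\begin{theorem}[Coverage function of a L\'evy convex hull]\label{thm:main}
Suppose that $X_t$ has a density for every $t>0$ and that $\E\|X_1\|<\infty$. Let $q>0$. Then $p_q$ is integrable on $\R^d$ and continuous on $\R^d\setminus\{0\}$, the integral~\eqref{eq:M} converges absolutely for almost every $u$, and for every $\xi\ne0$,
\begin{equation}\label{eq:main}
 \widehat p_q(\xi):=\int_{\R^d}\ee^{\ii\ip\xi z}p_q(z)\dd z
 =\frac1{\ii\|\xi\|^2}\int_{\Sph}\ip\xi u\,\phi_u(\xi)\det M_u(\xi)\dd u.
\end{equation}
\end{theorem}

Formula~\eqref{eq:main} determines $\P(z\in\K_T)$ for every $z\neq0$ and every $T$. Indeed, continuity gives
\[
 p_q(z)=\lim_{\varepsilon\downarrow0}\frac1{(2\pi)^d}\int_{\R^d}\ee^{-\ii\ip\xi z-\varepsilon\|\xi\|^2}\,\widehat p_q(\xi)\dd\xi,
\]
and the right-continuous function $T\mapsto\P(z\in\K_T)$ is determined by its Laplace transform. In this generality one has to expect an answer in terms of transforms. For $d=1$ the determinant is empty, and~\eqref{eq:main} becomes the classical description of the supremum and the infimum that goes back to Spitzer~\cite{Sp} and Baxter and Donsker~\cite{BD}.

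In~\cite{K1}, the Brownian hull is replaced by a random ellipse with the same coverage function. We replace $\K_T$ by a Minkowski sum of segments. A process on $[0,T]$ has \emph{exchangeable increments} if, for every $n$, its increments over the intervals $[(j-1)T/n,jT/n]$, $1\le j\le n$, are exchangeable. All L\'evy processes qualify, and so do Brownian bridges with any endpoint.

\begin{theorem}[Comparison with a zonoid]\label{thm:zonoid}
Let $(X_t)_{0\le t\le T}$ be a c\`adl\`ag process in $\R^d$ with $X_0=0$ and exchangeable increments, and let $\K_T$ be its closed convex hull. Let $U_1,U_2,\dots$ be uniform on $(0,1)$, independent of each other and of $X$. Put $T_j:=TU_1\cdots U_j$, $T_0:=T$, and $\Delta_j:=X_{T_{j-1}}-X_{T_j}$. Then $\sum_j\|\Delta_j\|<\infty$ a.s., and for every closed convex set $C\subset\R^d$,
\[
 \P(\K_T\cap C\ne\varnothing)=\P\Bigl(\Bigl(\sum_{j\ge1}[0,\Delta_j]\Bigr)\cap C\ne\varnothing\Bigr).
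\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:main}.

\medskip
The discrete identity behind Theorem~\ref{thm:zonoid} is due to Bolotin and Zaporozhets~\cite[Proposition~4.9]{BZ1}, \cite[Section~2]{BZ2}, and our only contribution to that theorem is the passage to continuous time. They applied their identity to mixed volumes and to the probability that a random walk absorbs its own starting point, which they expressed through a Poisson process. For one-dimensional L\'evy processes, the stick-breaking increments $\Delta_j$ are known to describe the convex minorant~\cite{PU}. Counting facets is a classical way to study hulls of random walks; see~\cite{BNB,VZ}.

\subsection{Consequences and asymptotics}\label{subsec:cons}
The results of this subsection are proved in Section~\ref{sec:cons}. For an isotropic process, \eqref{eq:main} reduces to an integral over one angle. Write $\psi(\xi)=\Psi(\|\xi\|)$ and, for $s>0$,
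\[
 g(s):=\frac s\pi\int_0^\infty\frac{\Psi'(s\cosh v)}{q+\Psi(s\cosh v)}\dd v,
 \qquad
 \ell(s):=\int_0^s\frac{g(r)}r\dd r.
\]

\begin{proposition}[Isotropic processes]\label{prop:iso}
Let $X$ be isotropic and satisfy the assumptions of Theorem~\ref{thm:main}. Then, with $\kappa=\|\xi\|>0$,
\begin{equation}\label{eq:iso}
 \widehat p_q(\xi)=\frac{2\omega_{d-1}}{\kappa^d}\sqrt{\frac q{q+\Psi(\kappa)}}
 \int_0^{\pi/2}\sin\biggl(\int_\theta^{\pi/2}g(\kappa\sin\beta)\dd\beta\biggr)
 g(\kappa\sin\theta)\,\ell(\kappa\sin\theta)^{d-2}\cot\theta\dd\theta.
\end{equation}
The formula also holds for $\Psi(\kappa)=\kappa^\alpha$ with $0<\alpha\le1$, where the mean is infinite, if $\widehat p_q$ is understood as a tempered distribution.
\end{proposition}

\begin{example}
For standard Brownian motion and $q=1/2$ we have $g(s)=s/\sqrt{1+s^2}$ and $\ell(s)=\arsinh s$. The sine in~\eqref{eq:iso} equals $\kappa\cos\theta/\sqrt{1+\kappa^2}$, so
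\[
 \widehat p_{1/2}(\xi)=\frac{2\omega_{d-1}}{\kappa^{d-2}(1+\kappa^2)}
 \int_0^{\pi/2}\frac{\cos^2\theta\,\arsinh^{d-2}(\kappa\sin\theta)}{\sqrt{1+\kappa^2\sin^2\theta}}\dd\theta.
\]
For $d=2$, subtract the derivative of $\sin\theta\cos\theta\,(1+\kappa^2\sin^2\theta)^{-1/2}$ from the integrand. This gives $\widehat p_{1/2}(\xi)=4\int_0^{\pi/2}\sin^2\theta\,(1+\kappa^2\sin^2\theta)^{-3/2}\dd\theta$. The planar Fourier transform of $\ee^{-\|z\|/a}$ is $2\pi a^2(1+a^2\kappa^2)^{-3/2}$, whence $p_{1/2}(z)=\frac2\pi\int_0^{\pi/2}\ee^{-\|z\|/\sin\theta}\dd\theta$. Brownian scaling and Laplace inversion now return~\eqref{eq:planar}.
\end{example}

A drift destroys isotropy, but the ingredients of~\eqref{eq:main} stay elementary.

\begin{proposition}[Brownian motion with drift]\label{prop:drift}
Let $X_t=W_t+bt$, where $W$ is a standard Brownian motion and $b\in\R^d$. Let $b',\xi'$ be the projections of $b,\xi$ onto $u^\perp$. Put $w_\lambda:=b'+\ii\lambda\xi'$ and $G_\lambda:=(2q+\|b\|^2-w_\lambda^{\mathsf T}w_\lambda)^{1/2}$, with the principal square root. Then~\eqref{eq:main} holds with
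\[
 \phi_u(\xi)=\frac{G_0-\ip bu}{G_1-\ip bu-\ii\ip\xi u},
 \qquad
 M_u(\xi)=\int_0^1\Bigl(\frac{I_{d-1}}{G_\lambda}+\frac{w_\lambda w_\lambda^{\mathsf T}}{G_\lambda^3}\Bigr)\dd\lambda.
\]
\end{proposition}

We turn to long times. Here $X$ need not have densities, and it may live on a lattice. We assume one of the following conditions.
\begin{itemize}
\item[(A)] $\E X_1=0$, and $X_1$ has a finite nonsingular covariance matrix. In this case $Y$ denotes a centered Gaussian vector with that covariance.
\item[(B)] $X$ is symmetric, and there are $r_t\to\infty$ such that $X_t/r_t$ converges in law, as $t\to\infty$, to a vector $Y$ with a density.
\end{itemize}
Let $Y_1,\dots,Y_{d-1}$ be independent copies of $Y$, and let $N$ be one of the two unit normals of their span, chosen by a fair coin. If $Y$ is isotropic, then $N$ is uniform on $\Sph$. We treat Minkowski sums of $k$ hulls. The case $k=1$ is the coverage problem, and $k=2$ leads to intersections of two hulls.

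\begin{theorem}[Long-time non-coverage]\label{thm:long}
Assume \textup{(A)} or \textup{(B)}. Let $k\ge1$, and let $\mathcal S_T$ be the Minkowski sum of $k$ independent copies of $\K_T$. For all $u\in\Sph$ and $x\in\R$, the limit
\[
 V_u(x):=\lim_{T\to\infty}T^{k/2}\,\P\Bigl(\max_{y\in\mathcal S_T}\ip yu<x\Bigr)
\]
exists. For every $z\ne0$ we have $0<\E V_N(\ip zN)<\infty$ and
\[
 \P(z\notin\mathcal S_T)\sim\frac{k^{d-1}\,\E V_N(\ip zN)}{2^{d-2}(d-1)!}\cdot\frac{(\log T)^{d-1}}{T^{k/2}},\qquad T\to\infty.
\]
\end{theorem}

So the order of decay does not depend on the process, and the constant is an average of one-dimensional persistence constants.

\begin{corollary}[Three special cases]\label{cor:long}\leavevmode
\begin{enumerate}
\item If $\psi(\xi)=\|\xi\|^\alpha$ with $0<\alpha\le2$, and $z\neq0$, then
\[
 \P(z\notin\K_T)\sim
 \frac{\Gamma(\frac d2)\,\Gamma(\frac{2+\alpha}4)}{2^{d-1}\pi\,(d-1)!\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{2d+\alpha}4)}
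 \cdot\frac{\|z\|^{\alpha/2}(\log T)^{d-1}}{\sqrt T}.
\]
\item The convex hulls up to time $T$ of two independent standard Brownian motions started at distance $r>0$ are disjoint with probability asymptotic to
\[
 \frac{r^2(\log T)^{d-1}}{\pi\,d!\,T}.
\]
\item Let $S_0=0,S_1,\dots$ be a centered random walk in $\R^d$ with finite nonsingular covariance. Define $N$ as in case \textup{(A)}, and let $V_u(x)=\lim_n\sqrt n\,\P(\max_{j\le n}\ip{S_j}u<x)$. Then, for $z\ne0$,
\[
 \P\bigl(z\notin\conv(S_0,\dots,S_n)\bigr)\sim\frac{\E V_N(\ip zN)}{2^{d-2}(d-1)!}\cdot\frac{(\log n)^{d-1}}{\sqrt n}.
\]
\end{enumerate}
\end{corollary}

For $\alpha=2$, where $X=\sqrt2\,W$, part~(1) is the Brownian-motion case of~\cite[Theorem~1.2]{K3}. Part~(2) sharpens the order estimate of~\cite{K3} to an asymptotic equivalence. The closest predecessors of part~(3) concern the event $0\notin\conv(S_1,\dots,S_n)$ for walks in general position. Its asymptotics were found in~\cite{VZ} for centered planar walks with finite variance, and in~\cite[Theorem~5.1]{KVZ} for symmetric walks in any dimension.

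\section{Coverage functions of L\'evy convex hulls}\label{sec:main}

\subsection{Introduction}
Let $\Pi$ be a countable family of vectors, repetitions allowed, with $\sum_{x\in\Pi}\|x\|<\infty$. It generates the compact convex set
\[
 Z(\Pi):=\sum_{x\in\Pi}[0,x]=\Bigl\{\sum_{x\in\Pi}\lambda_xx:0\le\lambda_x\le1\Bigr\}.
\]
The support function of $Z(\Pi)$ and its face with outer normal $u$ are
\begin{equation}\label{eq:face}
 h(u)=\sum_{x\in\Pi}\ip xu_+,\qquad
 F(u)=a(u)+\sum_{x\in\Pi\cap u^\perp}[0,x],\qquad\text{where }a(u):=\sum_{x\in\Pi:\,\ip xu>0}x.
\end{equation}
The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item We prove Theorem~\ref{thm:zonoid}, which identifies $p_q$ with the coverage function of $Z(\Pi)$ for a Poisson process $\Pi$.
\item The divergence theorem writes the Fourier transform of $Z(\Pi)$ as a sum over facets. By~\eqref{eq:face}, each facet is a translated parallelotope.
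\item On taking expectations, the translation produces $\phi_u$ and the parallelotope produces $\det M_u$.
\end{itemize}
The standard integral formulas and the Tauberian lemma that we use are stated in Appendix~\ref{sec:app}.

\subsection{Proof of Theorem~\ref{thm:zonoid}}
The following lemma and its proof are taken, in the form we need, from~\cite[Section~2]{BZ2}.

\begin{lemma}[Bolotin--Zaporozhets]\label{lem:BZ}
Let $x_1,\dots,x_n\in\R^d$, and let $C\subset\R^d$ be closed and convex. As $\sigma$ runs through the permutations of $\{1,\dots,n\}$, the two polytopes
\[
 \conv\bigl(0,x_{\sigma(1)},x_{\sigma(1)}+x_{\sigma(2)},\dots,x_{\sigma(1)}+\dots+x_{\sigma(n)}\bigr)
 \quad\text{and}\quad
 \sum_{c\text{ cycle of }\sigma}\Bigl[0,\sum_{i\in c}x_i\Bigr]
\]
meet $C$ equally often.
\end{lemma}

\begin{proof}
The polytopes are the images under $A:t\mapsto\sum_it_ix_i$ of
\[
 P_\sigma=\{t\in[0,1]^n:t_{\sigma(1)}\ge\dots\ge t_{\sigma(n)}\},\qquad
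 Q_\sigma=\{t\in[0,1]^n:t_{\sigma(i)}=t_i\text{ for all }i\}.
\]
A point of the cube whose distinct coordinate values have multiplicities $m_1,\dots,m_r$ belongs to $P_\sigma$ for exactly $m_1!\cdots m_r!$ permutations, and likewise to $Q_\sigma$. Hence $\sum_\sigma\mathbf 1_{P_\sigma\cap A^{-1}C}=\sum_\sigma\mathbf 1_{Q_\sigma\cap A^{-1}C}$. Now apply the Euler characteristic. This is a linear functional on the span of the indicators of compact convex sets, and it equals $1$ on the indicator of each nonempty such set~\cite[Section~I.7]{Ba}.
\end{proof}

To prove Theorem~\ref{thm:zonoid}, fix $n$ and put $n_0=n$ and $n_j=\lfloor U_jn_{j-1}\rfloor$. The nonzero differences $n_{j-1}-n_j$ are distributed as the cycle lengths of a uniform permutation of $\{1,\dots,n\}$, the cycles being ordered by their least elements. Let
\[
 \Delta_j^n:=X_{Tn_{j-1}/n}-X_{Tn_j/n},\qquad
 Z^n:=\sum_{j\ge1}[0,\Delta^n_j],\qquad
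 \K^n:=\conv(X_{Ti/n}:0\le i\le n).
\]
By exchangeability and Lemma~\ref{lem:BZ}, the sets $\K^n$ and $Z^n$ meet any closed convex set with equal probability. Applying this to the closed neighborhoods of $C\neq\varnothing$ gives
\begin{equation}\label{eq:dist}
 \dist(C,\K^n)\stackrel{\mathrm d}=\dist(C,Z^n).
\end{equation}

Next condition on $U_1,\dots,U_m$, and apply the same argument to the first $n_m$ increments and to half-spaces. It shows that $\sum_{j>m}\ip{\Delta^n_j}u_+$ has the law of $\max_{0\le i\le n_m}\ip{X_{Ti/n}}u$. Since $Tn_m/n\le T_m$, taking $u=\pm e_1,\dots,\pm e_d$ yields
\begin{equation}\label{eq:tail}
 \P\Bigl(\sum_{j>m}\|\Delta_j^n\|>2d\varepsilon\Bigr)\le2d\,\P\Bigl(\sup_{t\le T_m}\|X_t\|>\varepsilon\Bigr),\qquad\varepsilon>0.
\end{equation}
The right-hand side does not depend on $n$ and tends to $0$ as $m\to\infty$.

Almost surely $X$ is continuous at all $T_j$, $j\ge1$, so $\Delta_j^n\to\Delta_j$ a.s. By Fatou's lemma, \eqref{eq:tail} also holds with $\Delta_j$ in place of $\Delta_j^n$. Therefore $\sum_j\|\Delta_j\|<\infty$ a.s., and $\sum_j\|\Delta_j^n-\Delta_j\|\to0$ in probability. Thus $Z^n\to\sum_j[0,\Delta_j]$ in probability in the Hausdorff metric. Also $\K^n\to\K_T$, because the path is bounded and right-continuous. So~\eqref{eq:dist} passes to the limit. Comparing the masses of the two limit laws at $0$ proves the theorem.\qed

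\subsection{The Poisson zonoid}\label{subsec:poisson}
From now on $X$ is a L\'evy process. Let $T$ be exponential with rate $q$ and independent of everything else. Then the lengths $T_{j-1}-T_j$ form a Poisson process with intensity $t^{-1}\ee^{-qt}\dd t$; see~\cite[Chapter~9]{Ki} or~\cite{PU}. Given the lengths, the $\Delta_j$ are independent, and $\Delta_j$ has the law of $X$ at time $T_{j-1}-T_j$. By the marking theorem they form a Poisson process $\Pi$ with intensity $\nu_q$. Theorem~\ref{thm:zonoid} now gives
\begin{equation}\label{eq:poisson}
 p_q(z)=\P(z\in Z(\Pi)),\qquad z\in\R^d.
\end{equation}

\begin{lemma}[Continuity]\label{lem:cont}
If $\nu_q$ has a density, then $p_q$ is continuous at every $z\ne0$.
\end{lemma}

\begin{proof}
By dominated convergence it suffices to show that $\P(z\in\partial Z(\Pi))=0$. Suppose that $z\in F(u)$ for some unit vector $u$. If no $x\in\Pi$ has $\ip xu>0$, then by~\eqref{eq:face} the point $z$ lies in the span of at most $d-1$ points of $\Pi$. This has probability $0$. If some $x\in\Pi$ has $\ip xu>0$, then $z-x\in\partial Z(\Pi\setminus\{x\})$. By Lemma~\ref{lem:mecke}, the expected number of points $x\in\Pi$ with the latter property is $\E\,\nu_q(z-\partial Z(\Pi))$. This vanishes because the boundary of a convex set is Lebesgue null.
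\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The L\'evy--It\^o decomposition gives $\E\|X_t\|\le C(\sqrt t+t)$, so $J:=\int\|x\|\,\nu_q(\mathrm dx)<\infty$. In polar coordinates,
\[
 \int_{\Sph}\int_{u^\perp}\|x\|^2n_q(x)\dd x\dd u=\omega_{d-1}J.
\]
Hence~\eqref{eq:M} converges absolutely for almost every $u$.

For $\delta>0$, let $\Pi^\delta$ consist of the points of $\Pi$ that come from lengths greater than $\delta$. This is a finite Poisson process, and its intensity $\nu^\delta$ increases to $\nu_q$ as $\delta\downarrow0$. The zonotopes $Z(\Pi^\delta)$ increase to a dense convex subset of $Z(\Pi)$, which differs from $Z(\Pi)$ by a null set. The volume of a zonotope is the sum of the absolute determinants of all $d$-element subfamilies of its generators. By Lemma~\ref{lem:mecke} and Hadamard's inequality, the expected volume of $Z(\Pi^\delta)$ is at most $J^d/d!$. Together with~\eqref{eq:poisson}, this shows that $p_q$ is integrable and that
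\begin{equation}\label{eq:limit}
 \widehat p_q(\xi)=\lim_{\delta\downarrow0}\E\int_{Z(\Pi^\delta)}\ee^{\ii\ip\xi z}\dd z.
\end{equation}

By the divergence theorem,
\[
 \ii\|\xi\|^2\int_{Z(\Pi^\delta)}\ee^{\ii\ip\xi z}\dd z
 =\sum_{u:\,\dim F(u)=d-1}\ip\xi u\int_{F(u)}\ee^{\ii\ip\xi y}\dd y,
\]
where $u$ ranges over unit vectors and the faces are those of $Z(\Pi^\delta)$. If the zonotope has empty interior, both sides are $0$. Almost surely, any $d$ or fewer points of $\Pi^\delta$ are linearly independent. So the terms on the right correspond bijectively to the choices of $d-1$ points $x_1,\dots,x_{d-1}$ of $\Pi^\delta$, up to order, together with one of their two unit normals $u$. Write $\mathbf x=(x_1,\dots,x_{d-1})$, let $\vol(\mathbf x)$ be the $(d-1)$-volume of $\sum_j[0,x_j]$, and put $f(x):=\int_0^1\ee^{\ii\lambda\ip\xi x}\dd\lambda$. By~\eqref{eq:face},
\[
 \int_{F(u)}\ee^{\ii\ip\xi y}\dd y=\ee^{\ii\ip\xi{a(u)}}\vol(\mathbf x)\prod_{j=1}^{d-1}f(x_j).
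\]
The points $x_j$ do not contribute to $a(u)$. For fixed $u$, the characteristic function $\phi_u^\delta$ of $a(u)$ is given by~\eqref{eq:phi} with $\nu^\delta$ in place of $\nu_q$. Lemma~\ref{lem:mecke} therefore gives
\[
 \ii\|\xi\|^2\,\E\int_{Z(\Pi^\delta)}\ee^{\ii\ip\xi z}\dd z
 =\frac1{(d-1)!}\int\sum_{u\perp\mathbf x}\ip\xi u\,\phi^\delta_u(\xi)\vol(\mathbf x)\prod_{j=1}^{d-1}f(x_j)\,\nu^\delta(\mathrm dx_j).
\]
The integrand is bounded in modulus by $2\|\xi\|\prod_j\|x_j\|$, and $\phi_u^\delta(\xi)\to\phi_u(\xi)$. Since $J<\infty$, we may let $\delta\downarrow0$. By~\eqref{eq:limit} and Lemma~\ref{lem:BP},
\[
 \ii\|\xi\|^2\,\widehat p_q(\xi)=\int_{\Sph}\ip\xi u\,\phi_u(\xi)
 \biggl[\frac1{(d-1)!}\int_{(u^\perp)^{d-1}}\vol(\mathbf x)^2\prod_{j=1}^{d-1}f(x_j)n_q(x_j)\dd x_j\biggr]\dd u.
\]
In an orthonormal basis of $u^\perp$ we have $\vol(\mathbf x)^2=\det(x_1,\dots,x_{d-1})^2$. Expand both determinants and integrate term by term. This computation, known as Andr\'eief's identity, shows that the bracket equals
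\[
 \det\int_{u^\perp}xx^{\mathsf T}f(x)n_q(x)\dd x=\det M_u(\xi).
\]
This proves~\eqref{eq:main}. Continuity was shown in Lemma~\ref{lem:cont}.\qed

\section{Proofs of the consequences and asymptotics}\label{sec:cons}

\subsection{Proof of Proposition~\ref{prop:iso}}
Choose $n_q$ radial, and put $\mu(\rho):=\int_{\R^{d-2}}n_q(\rho,0,y)\dd y$, with no integration if $d=2$. The projection of $\nu_q$ onto a two-dimensional plane has radial density $\mu$. The projection of the measure $n_q(x)\dd x$ on $u^\perp$ onto a line in $u^\perp$ has density $\mu$ as well. Since $J<\infty$, we have $\int_0^\infty\rho^2\mu(\rho)\dd\rho<\infty$. Frullani's integral gives
\begin{equation}\label{eq:frullani}
 \log\Bigl(1+\frac{\Psi(r)}q\Bigr)=\int\bigl(1-\cos(r\ip x{e_1})\bigr)\,\nu_q(\mathrm dx)
 =2\pi\int_0^\infty\bigl(1-J_0(r\rho)\bigr)\rho\,\mu(\rho)\dd\rho,
\end{equation}
where $J_0$ and, below, $J_1$ are Bessel functions. The derivative in $r$ is $2\pi\int_0^\infty J_1(r\rho)\rho^2\mu(\rho)\dd\rho$. We insert it into the definition of $g$ and use $\int_0^\infty J_1(y\cosh v)\dd v=(\sin y)/y$; see~\cite[6.552]{GR}. Fubini's theorem applies, because $|J_1(t)|\le C\min(t,t^{-1/2})$ makes $\int_0^\infty|J_1(y\cosh v)|\dd v$ bounded in $y>0$. The result is
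\begin{equation}\label{eq:g}
 g(s)=2\int_0^\infty\rho\sin(s\rho)\,\mu(\rho)\dd\rho.
\end{equation}
We use~\eqref{eq:g} to extend $g$ to an odd function.

Let $u$ make an angle $\theta\in(0,\pi/2)$ with $\xi$. By symmetry and~\eqref{eq:frullani}, $|\phi_u(\xi)|^2=q/(q+\Psi(\kappa))$. In polar coordinates in the plane of $\xi$ and $u$, the imaginary part of the exponent in~\eqref{eq:phi} is
\[
 \frac12\int_{\theta-\pi/2}^{\theta+\pi/2}g(\kappa\cos\beta)\dd\beta=\int_\theta^{\pi/2}g(\kappa\sin\beta)\dd\beta.
\]

The function $G(y):=\int_{u^\perp}(1-\cos\ip yx)n_q(x)\dd x$ on $u^\perp$ is radial and $C^2$, and by~\eqref{eq:g} its radial derivative is $g$. Its Hessian at distance $r$ from the origin has radial eigenvalue $g'(r)$ and $d-2$ tangential eigenvalues $g(r)/r$. Let $\xi'$ be the projection of $\xi$ onto $u^\perp$, and let $s=\|\xi'\|=\kappa\sin\theta$. By symmetry, $M_u(\xi)=\int_0^1\nabla^2G(\lambda\xi')\dd\lambda$, so
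\[
 \det M_u(\xi)=s^{1-d}g(s)\,\ell(s)^{d-2}.
\]
In~\eqref{eq:main}, pair $u$ with $-u$ and use $\phi_{-u}=\overline{\phi_u}$ and $M_{-u}=M_u$. Surface measure contributes $\omega_{d-1}\sin^{d-2}\theta\dd\theta$, and~\eqref{eq:iso} follows.

Now let $\Psi(r)=r^\alpha$ with $\alpha\le1$. For $m>0$, the exponent $\Psi_m(r)=(r^2+m^2)^{\alpha/2}-m^\alpha$ belongs to a Brownian motion time-changed by a tempered stable subordinator. This process has densities and finite mean, so~\eqref{eq:iso} holds for it. Adding an independent compound Poisson process of rate $m^\alpha$ turns it into the stable process. Hence its function $p_q$ converges uniformly to that of the stable process as $m\downarrow0$. For $m^\alpha\le q/2$,
\[
 0\le\frac{\Psi_m'(r)}{q+\Psi_m(r)}\le\frac{\alpha r^{\alpha-1}}{q/2+r^\alpha}\le Cr^{\alpha/2-1}.
\]
So the associated functions $g$ and $\ell$ are at most $Cs^{\alpha/2}$, and the right-hand side of~\eqref{eq:iso} is at most $C\kappa^{d\alpha/2-d}$ in modulus, uniformly in $m$. This bound is locally integrable on $\R^d$ and bounded at infinity. By dominated convergence, \eqref{eq:iso} passes to the limit in the sense of tempered distributions.\qed

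\subsection{Proof of Proposition~\ref{prop:drift}}
Let $f_t$ be the density of $X_t$. Note that $\operatorname{Re}G_\lambda^2\ge G_0^2=2q+\ip bu^2$, and so $\operatorname{Re}G_\lambda>|\ip bu|$. For $r\ge0$, a Gaussian integration gives
\[
 \ee^{-qt}\int_{u^\perp}\ee^{\ii\lambda\ip\xi x}f_t(x+ru)\dd x
 =\frac1{\sqrt{2\pi t}}\exp\Bigl\{-\frac{r^2}{2t}+r\ip bu-\frac{tG_\lambda^2}2\Bigr\}.
\]
For $r>0$, the integral of this expression against $\mathrm dt/t$ is $r^{-1}\ee^{-r(G_\lambda-\ip bu)}$. The exponent in~\eqref{eq:phi} is therefore
\[
 \int_0^\infty\bigl(\ee^{-r(G_1-\ip bu-\ii\ip\xi u)}-\ee^{-r(G_0-\ip bu)}\bigr)\frac{\mathrm dr}r,
\]
and Frullani's integral gives $\phi_u$. For $r=0$, inserting $xx^{\mathsf T}$ multiplies the Gaussian integral by $tI_{d-1}+t^2w_\lambda w_\lambda^{\mathsf T}$. Integrating against $\mathrm dt/t$ and then over $\lambda\in[0,1]$ gives $M_u$.\qed

\subsection{Proof of Theorem~\ref{thm:long}}
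Fix $z\ne0$ and any $R\ge\|z\|$. Fix also $s_1,\dots,s_k>0$, and put
\[
 w_q(t):=\frac1t\sum_{i=1}^k\ee^{-qs_it},\qquad
 m_q(L):=\int_L^\infty w_q(t)\dd t,\qquad
 \sigma_q:=\prod_{i=1}^k\sqrt{\pi qs_i}.
\]
With Euler's constant $\gamma$, we have $\int_L^\infty t^{-1}\ee^{-qt}\dd t=-\log(qL)-\gamma+o(1)$ as $q\downarrow0$. Hence
\begin{equation}\label{eq:m}
 m_q(L)\sim k\log(1/q),\qquad \ee^{-m_q(L)/2}\sim c_L\sigma_q,\qquad\text{where }c_L:=(L\ee^\gamma/\pi)^{k/2}.
\end{equation}

For $0\le\delta<L\le\infty$, let $\Pi_q^{\delta,L}$ be a Poisson process with intensity $\int_\delta^Lw_q(t)\P(X_t\in\cdot\,)\dd t$, and let $h_q^{\delta,L}$ be the support function of its zonoid. Processes belonging to disjoint time intervals are taken independent. For $L<\infty$ we allow $q=0$. Since $\int_0^L(w_0-w_q)\dd t\le qL\sum_is_i$, we obtain $\Pi_0^{\delta,L}$ from $\Pi_q^{\delta,L}$ by adding finitely many points, and with probability $1-O(q)$ none are added.

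Run $k$ independent copies of $X$ until independent exponential times with rates $qs_1,\dots,qs_k$, and form the Minkowski sum of their hulls. For compact convex $K,K'$, the sum $K+K'$ meets $C$ if and only if $K$ meets $C-K'$. So we can apply Theorem~\ref{thm:zonoid} and Section~\ref{subsec:poisson} to one summand at a time. It follows that the sum meets every closed convex set with the same probability as $Z(\Pi_q^{0,\infty})$. By Lemma~\ref{lem:tauber}, it suffices to prove that
\begin{align}
 \sigma_q^{-1}\,\P\bigl(h_q^{0,\infty}(u)<x\bigr)&\longrightarrow V_u(x),\label{eq:goal1}\\
 \frac{\P\bigl(z\notin Z(\Pi_q^{0,\infty})\bigr)}{\sigma_q\log^{d-1}(1/q)}&\longrightarrow\frac{k^{d-1}\,\E V_N(\ip zN)}{2^{d-2}(d-1)!}\in(0,\infty)\label{eq:goal2}
\end{align}
as $q\downarrow0$, for some function $V$ that does not depend on $s_1,\dots,s_k$.

We begin with estimates in a single direction. In case (A), the first is a uniform version of a theorem of Ros\'en~\cite{Ro}.

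\begin{lemma}[Half-spaces have probability close to $1/2$]\label{lem:half}
There is a function $\varrho$ with $\int_1^\infty\varrho(t)\dd t/t<\infty$ such that
\[
 \bigl|\P(\ip{X_t}u>r)-\tfrac12\bigr|\le\varrho(t)\qquad\text{for all }t\ge1,\ u\in\Sph,\ 0\le r\le R.
\]
In particular, $\P(\ip{X_t}u=0)\le2\varrho(t)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the Gaussian covariance and $\Lambda$ the L\'evy measure of $X$. Constants may depend on $X$ and $R$ only. It suffices to consider large $t$.

Assume (A). Let $X'$ be the centered process obtained by deleting the jumps of norm greater than $\sqrt t$ together with their compensator. Outside an event of probability at most $t\Lambda(\|x\|>\sqrt t)$,
\[
 X_t=X'_t-t\int_{\|x\|>\sqrt t}x\,\Lambda(\mathrm dx).
\]
For large $t$, the variance of $\ip{X'_t}u$ is at least $ct$ for all $u$. Split $X_t'$ into $\lceil t\rceil$ i.i.d.\ increments. By Kunita's inequality~\cite[Theorem~4.4.23]{Ap}, their third absolute moments are at most $C(1+\int_{\|x\|\le\sqrt t}\|x\|^3\Lambda(\mathrm dx))$. The Berry--Esseen theorem now bounds $|\P(\ip{X_t}u>r)-\frac12|$ by
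\[
 t\Lambda(\|x\|>\sqrt t)+C\sqrt t\int_{\|x\|>\sqrt t}\|x\|\,\Lambda(\mathrm dx)+\frac C{\sqrt t}\Bigl(1+\int_{\|x\|\le\sqrt t}\|x\|^3\,\Lambda(\mathrm dx)\Bigr).
\]
So we can take
\[
 \varrho(t)=\frac C{\sqrt t}+C\int\|x\|^2\min\Bigl(\frac{\sqrt t}{\|x\|},\frac{\|x\|}{\sqrt t}\Bigr)\Lambda(\mathrm dx).
\]
The integral of the minimum against $\mathrm dt/t$ over $(0,\infty)$ is $4$, and $\int\|x\|^2\Lambda(\mathrm dx)<\infty$.

Assume (B). By symmetry, the quantity to be bounded is at most $\P(|\ip{X_t}u|\le R)$. Since $Y$ has a density, no projection $\ip Xu$ vanishes identically. Hence $\Sigma+\int_{\|x\|\le\rho}xx^{\mathsf T}\Lambda(\mathrm dx)$ is positive definite for some $\rho\ge R$, and so $\psi(\xi)\ge c\|\xi\|^2$ for $\|\xi\|\le1/\rho$. Esseen's concentration inequality~\cite[Chapter~1]{Pe} gives
\[
 \P(|\ip{X_t}u|\le\rho)\le C\rho\int_{-1/\rho}^{1/\rho}\ee^{-t\psi(su)}\dd s\le Ct^{-1/2}.
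\]
The last assertion of the lemma follows by taking $r=0$ for both $u$ and $-u$.
\end{proof}

For $L\geq1$ put $\eta_L:=k\int_L^\infty\varrho(t)\dd t/t$, so that $\eta_L\to0$ as $L\to\infty$. The event $h_q^{L,\infty}(u)=0$ says that no point has $\ip xu>0$. The event $h_q^{L,\infty}(u)\le R$ implies that no point has $\ip xu>R$. By Lemma~\ref{lem:half}, both half-spaces have intensity within $\eta_L$ of $m_q(L)/2$. Thus, for every $u$,
\begin{equation}\label{eq:void}
 \ee^{-\eta_L}\le\ee^{m_q(L)/2}\,\P\bigl(h_q^{L,\infty}(u)=0\bigr)\le\ee^{m_q(L)/2}\,\P\bigl(h_q^{L,\infty}(u)\le R\bigr)\le\ee^{\eta_L}.
\end{equation}

\begin{lemma}[Persistence constants]\label{lem:V}
For $0\le\delta<1$ and $x\le R$, the limit $V_u^\delta(x):=\lim_{q\downarrow0}\sigma_q^{-1}\P(h_q^{\delta,\infty}(u)<x)$ exists, and for every $L\ge1$,
\begin{equation}\label{eq:sandwich}
 \ee^{-\eta_L}c_L\,\P\bigl(h_0^{\delta,L}(u)<x\bigr)\le V^\delta_u(x)\le\ee^{\eta_L}c_L\,\P\bigl(h_0^{\delta,L}(u)<x\bigr).
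\end{equation}
The limit does not depend on $s_1,\dots,s_k$ and is at most $\ee^{\eta_1}c_1$. The function $V_u:=V_u^0$ is left-continuous and is positive for $x>0$, and $V_u^\delta(x)\to V_u(x)$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Write $h_q^{\delta,\infty}=h_q^{\delta,L}+h_q^{L,\infty}$. By~\eqref{eq:m} and~\eqref{eq:void}, the lower and upper limits as $q\downarrow0$ both lie between the bounds in~\eqref{eq:sandwich}. These bounds differ by the factor $\ee^{2\eta_L}$, which tends to $1$. So the limit exists. It inherits left-continuity and independence of the $s_i$ from the bounds.

For $x>0$ and small $\delta>0$ we have $\P(h_0^{0,1}(u)<x)\ge\P(h_0^{0,\delta}(u)<x)\,\P(\Pi_0^{\delta,1}=\varnothing)>0$, which gives positivity.

For the last claim, by~\eqref{eq:sandwich} it is enough that $\P(h_0^{\delta,L}(u)<x)\to\P(h_0^{0,L}(u)<x)$ for each $L$. We have $h_0^{\delta,L}(u)\uparrow h_0^{0,L}(u)$. If $\Pi_0^{0,L}$ has finite intensity on $\{y:\ip yu>0\}$, then a.s.\ the two variables agree for small $\delta$. Otherwise $h_0^{0,L}(u)$ is infinitely divisible with infinite L\'evy measure, and so has no atoms~\cite[Theorem~27.4]{Sa}. The convergence holds in both cases.
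\end{proof}

Since $R$ is arbitrarily large, this proves~\eqref{eq:goal1}. By Lemma~\ref{lem:BP}, the law of $N$ has a density on $\Sph$, and it is symmetric. Hence $0<\E V_N(\ip zN)<\infty$.

To prove~\eqref{eq:goal2}, we draw a random line through $z$ and record the facet through which it enters the zonotope. Let $\Pi$ be a Poisson process in $\R^d$ whose intensity $\nu$ has total mass $m\in(0,\infty)$, and use the notation~\eqref{eq:face}. Let $v$ be a standard Gaussian vector and let $x_1,\dots,x_{d-1}$ have law $\nu/m$, all independent of each other and of $\Pi$. If the $x_j$ are linearly independent, let $\mathbf u$ be one of their two unit normals, chosen by a fair coin; otherwise put $\mathbf u=e_1$. For $\varepsilon\ge0$, define
\begin{align*}
 D_\varepsilon&:=\{x_1,\dots,x_{d-1}\text{ are linearly independent and }\ip{z-a(\mathbf u)}{\mathbf u}>\varepsilon\},\\
 E&:=\{z-a(\mathbf u)\in\R v+[0,x_1]+\dots+[0,x_{d-1}]\},\\
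 H&:=\{\Pi\text{ has no nonzero point in }\mathbf u^\perp\}.
\end{align*}
Since $\ip{a(u)}u=h(u)$, the event $D_\varepsilon$ implies $h(\mathbf u)\le R$.

\begin{lemma}[Counting the entrance facet]\label{lem:facet}
Let $B:=\sup_{u\in\Sph}\P(h(u)\le R)$. For every $z$ with $\|z\|\le R$,
\begin{align}
 \P\bigl(\dist(z,Z(\Pi))>\varepsilon\bigr)&\ge\frac{2m^{d-1}}{(d-1)!}\,\P(D_\varepsilon\cap E\cap H),\label{eq:lower}\\
 \P\bigl(z\notin Z(\Pi)\bigr)&\le\frac{2m^{d-1}}{(d-1)!}\,\P\bigl(D_0\cap(E\cup H^c)\bigr)+2B\sum_{j=0}^{d-2}\frac{m^j}{j!}.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Write $Z=Z(\Pi)$ and $\mathcal L=z+\R v$. Let $\mathcal N_\varepsilon$ be the number of unit vectors $u$ such that $\dim F(u)=d-1$, $F(u)$ meets $\mathcal L$, and $\ip zu-h(u)>\varepsilon$. Clearly $\mathcal N_\varepsilon=0$ unless $\dist(z,Z)>\varepsilon$ and $\mathcal L$ meets $Z$.

Suppose that $z\notin Z$ and that $\mathcal L$ meets $Z$. Almost surely, $\mathcal L$ avoids all faces of dimension at most $d-2$ and is parallel to no face of dimension $d-1$. The point $y$ of $\mathcal L\cap Z$ nearest to $z$ then lies in exactly one face of dimension $d-1$, in its relative interior. Exactly one outer unit normal $u$ of this face satisfies $\ip zu>h(u)$, also when the face is $Z$ itself. Conversely, if $u$ is counted by $\mathcal N_0$, then the part of $\mathcal L$ strictly between $z$ and $F(u)$ lies outside $Z$, so $y\in F(u)$. Thus a.s.
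\begin{equation}\label{eq:count}
 \mathcal N_\varepsilon\le\mathbf 1\{\dist(z,Z)>\varepsilon\},\qquad
 \mathbf 1\{z\notin Z\}=\mathcal N_0+\mathbf 1\{\mathcal L\cap Z=\varnothing\}.
\end{equation}

Consider pairs formed by $d-1$ linearly independent points of $\Pi$, taken without order, and a unit normal $u$ of these points. Evaluate the three events for such a pair and the remaining points of $\Pi$. By~\eqref{eq:face}, a pair satisfying $D_\varepsilon\cap E\cap H$ yields a vector counted by $\mathcal N_\varepsilon$, and different pairs yield different vectors. In the other direction, each vector counted by $\mathcal N_0$ comes from at least one pair satisfying $D_0\cap(E\cup H^c)$. Lemma~\ref{lem:mecke} and~\eqref{eq:count} now give~\eqref{eq:lower}. They also give~\eqref{eq:upper} with $\P(\mathcal L\cap Z=\varnothing)$ in place of the last term.

It remains to bound this probability, which we do by induction on the dimension. Since $\P(D_0)\le B$, inequality~\eqref{eq:upper} implies $\P(z\notin Z)\le2B\sum_{j=0}^{d-1}m^j/j!$. In dimension one the latter bound is obvious. Now $\mathcal L$ misses $Z$ exactly when the projection of $z$ onto $v^\perp$ lies outside the zonotope of the projected process. Given $v$, this is a Poisson process in dimension $d-1$ with the same mass $m$ and no larger $B$. Hence $\P(\mathcal L\cap Z=\varnothing)\le2B\sum_{j=0}^{d-2}m^j/j!$.
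\end{proof}

We apply this to $\Pi=\Pi_q^{\delta,\infty}$ with fixed $\delta\in(0,1)$. By~\eqref{eq:m} and~\eqref{eq:void}, we have $m\sim k\log(1/q)$ and $B=O(\sigma_q)$.

\begin{lemma}[Asymptotics of the facet terms]\label{lem:terms}
For fixed $\delta\in(0,1)$ and $\varepsilon\ge0$, as $q\downarrow0$,
\[
 \P(D_\varepsilon\cap H^c)=o(\sigma_q),\qquad
 \sigma_q^{-1}\P(D_\varepsilon\cap E)\to2^{1-d}\,\E V_N^\delta(\ip zN-\varepsilon).
\]
\end{lemma}

\begin{proof}
Fix $L\ge1$ and split $\Pi$ into $\Pi_q^{\delta,L}$ and $\Pi_q^{L,\infty}$. Let $D',E',H'$ be the events $D_\varepsilon,E,H$ defined with $\Pi_q^{\delta,L}$ in place of $\Pi$.

\medskip\noindent
\emph{Part 1.} We show that, as $q\downarrow0$,
\begin{equation}\label{eq:primed}
 \P(H')\to1,\qquad\P(D')\to P_L,\qquad\P(D'\cap E')\to2^{1-d}P_L,
\end{equation}
where $P_L:=\P(h_0^{\delta,L}(N)<\ip zN-\varepsilon)$ and $N$ is independent of $\Pi_0^{\delta,L}$. At a cost of $O(q)$ we replace $\Pi_q^{\delta,L}$ by the finite process $\Pi_0^{\delta,L}$. In this part, $a(\cdot)$ refers to that process.

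Each $x_j$ is a copy of $X$ evaluated at an independent time with density $w_q/m$ on $(\delta,\infty)$. This time tends to infinity in probability. Hence $\|x_j\|\to\infty$ in probability, and $x_j/\|x_j\|$ converges in law to $Y/\|Y\|$. Along any sequence $q\downarrow0$, Skorokhod's theorem lets us assume that a.s.
\[
 \|x_j\|\to\infty,\qquad x_j/\|x_j\|\to Y_j/\|Y_j\|,\qquad\mathbf u\to N,
\]
with all these variables independent of $(\Pi_0^{\delta,L},v)$. In particular, the $x_j$ are eventually linearly independent.

Since $N$ has a density, a.s.\ no nonzero point of $\Pi_0^{\delta,L}$ lies in $N^\perp$. So eventually $H'$ holds and $a(\mathbf u)=a(N)$. The vector $y:=z-a(N)$ belongs to a finite set determined by $\Pi_0^{\delta,L}$. Therefore a.s.\ either $y=0$ or $\ip yN\ne\varepsilon$. In both cases the indicator of $D'$ converges to that of $D^*:=\{\ip yN>\varepsilon\}$, and $\P(D^*)=P_L$.

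On $D^*$, write $y=\lambda_0v+\sum_{j=1}^{d-1}\lambda_jY_j$. Here $\lambda_0\ne0$, because $y\notin N^\perp$. If $\lambda_j=0$ for some $j\geq1$, then $v$ lies in the span of $y$ and the $Y_i$ with $i\ne j$, which has probability $0$. The coordinate of $y$ along $x_j/\|x_j\|$, in the basis formed by these unit vectors and $v$, converges to $\lambda_j\|Y_j\|$, while $\|x_j\|\to\infty$. So on $D^*$ the indicator of $E'$ converges to that of $\{\lambda_1>0,\dots,\lambda_{d-1}>0\}$. The law of $Y$ is symmetric. Changing the sign of $Y_j$ while keeping $N$ therefore preserves the joint law, leaves $D^*$ unchanged, and changes the sign of $\lambda_j$ only. All $2^{d-1}$ sign patterns are thus equally likely on $D^*$, and~\eqref{eq:primed} follows.

\medskip\noindent
\emph{Part 2.} We now add the points of $\Pi_q^{L,\infty}$. Given $x_1,\dots,x_{d-1}$ and $\mathbf u$, the events $D_\varepsilon$ and $H$ depend on $\Pi$ in disjoint regions, so they are independent. By Lemma~\ref{lem:half}, the process $\Pi_q^{L,\infty}$ has intensity at most $2\eta_L$ on any hyperplane through the origin. Hence
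\[
 \P(D_\varepsilon\cap H^c)\le B\,\P(H^c)\le B\bigl(1-\P(H')+2\eta_L\bigr).
\]
Letting $q\downarrow0$ and then $L\to\infty$ proves the first claim.

If $h_q^{L,\infty}(\mathbf u)=0$, then $D_\varepsilon\cap E$ holds exactly when $D'\cap E'$ does. In every case, $D_\varepsilon$ implies both $D'$ and $h_q^{L,\infty}(\mathbf u)\le R$. Conditioning on everything except $\Pi_q^{L,\infty}$ and using~\eqref{eq:void}, we get
\[
 \bigl|\ee^{m_q(L)/2}\,\P(D_\varepsilon\cap E)-\P(D'\cap E')\bigr|\le(\ee^{\eta_L}-\ee^{-\eta_L})\,\P(D').
\]
By~\eqref{eq:m} and~\eqref{eq:primed}, every limit point of $\sigma_q^{-1}\P(D_\varepsilon\cap E)$ lies within $(\ee^{\eta_L}-\ee^{-\eta_L})c_LP_L$ of $2^{1-d}c_LP_L$. By~\eqref{eq:sandwich}, $c_LP_L\to\E V_N^\delta(\ip zN-\varepsilon)$ as $L\to\infty$. This proves the second claim.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:long}]
Denote the left-hand side of~\eqref{eq:goal2} by $Q_q$, and put $c:=k^{d-1}/(2^{d-2}(d-1)!)$. Since $Z(\Pi_q^{\delta,\infty})\subset Z(\Pi_q^{0,\infty})$, inequality~\eqref{eq:upper} and Lemma~\ref{lem:terms} give
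\[
 \limsup_{q\downarrow0}Q_q\le c\,\E V_N^\delta(\ip zN).
\]
For the lower bound let $\varepsilon>0$. The point $z$ lies outside $Z(\Pi_q^{0,\infty})$ if $\dist(z,Z(\Pi_q^{\delta,\infty}))>\varepsilon$ and the norms of the points of $\Pi_q^{0,\delta}$ sum to at most $\varepsilon$. These two events are independent, and $\Pi_q^{0,\delta}$ can be realized as a subfamily of $\Pi_0^{0,\delta}$. By~\eqref{eq:lower} and Lemma~\ref{lem:terms},
\[
 \liminf_{q\downarrow0}Q_q\ge c\,\P\Bigl(\sum_{x\in\Pi_0^{0,\delta}}\|x\|\le\varepsilon\Bigr)\,\E V_N^\delta(\ip zN-\varepsilon).
\]
The sum is the tail of an a.s.\ convergent series, so the probability tends to $1$ as $\delta\downarrow0$. Let $\delta\downarrow0$ and then $\varepsilon\downarrow0$. By Lemma~\ref{lem:V} and bounded convergence, both bounds tend to $c\,\E V_N(\ip zN)$. This proves~\eqref{eq:goal2}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:long}}
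In parts (1) and (2) the vector $N$ is uniform on $\Sph$, so for $\beta>0$,
\begin{equation}\label{eq:moment}
 \E\ip zN_+^\beta=\frac{\Gamma(\frac d2)\Gamma(\frac{1+\beta}2)}{2\sqrt\pi\,\Gamma(\frac{d+\beta}2)}\,\|z\|^\beta.
\end{equation}

(1) Take $k=1$ and $s_1=1$. The variable $h_q^{0,\infty}(u)$ has the law of the supremum of $\ip Xu$ up to an exponential time with rate $q$. The Baxter--Donsker formula~\cite{BD} for this symmetric process reads
\[
 \E\,\ee^{-\lambda h_q^{0,\infty}(u)}=\exp\Bigl\{-\frac1\pi\int_0^\infty\frac{\lambda\log(1+s^\alpha/q)}{\lambda^2+s^2}\dd s\Bigr\},\qquad\lambda>0.
\]
As $q\downarrow0$, this is asymptotic to $\sqrt q\,\lambda^{-\alpha/2}$. The continuity theorem for Laplace transforms and~\eqref{eq:goal1} give $V_u(x)=x_+^{\alpha/2}/(\sqrt\pi\,\Gamma(1+\alpha/2))$. Now use~\eqref{eq:moment} with $\beta=\alpha/2$.

(2) Let $\K_T,\K_T'$ be independent Brownian hulls and let $\|z\|=r$. The sets $\K_T$ and $z+\K_T'$ are disjoint if and only if $z\notin\K_T-\K_T'$, and $\K_T-\K'_T$ has the law of $\mathcal S_T$ with $k=2$. Its support function at $u$ is distributed as $\sqrt T$ times a sum of two independent half-normal variables. Hence $V_u(x)=x_+^2/\pi$. By~\eqref{eq:moment}, $\E V_N(\ip zN)=r^2/(2\pi d)$, and the claim follows.

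(3) Run the walk at the jump times of an independent Poisson process of rate $1$. The resulting L\'evy process satisfies (A). For fixed $\varepsilon\in(0,1)$, outside an event of probability $O(\ee^{-cn})$, its $n$th jump time lies in $((1-\varepsilon)n,(1+\varepsilon)n)$. In that case
\[
 \K_{(1-\varepsilon)n}\subset\conv(S_0,\dots,S_n)\subset\K_{(1+\varepsilon)n}.
\]
Letting $n\to\infty$ and then $\varepsilon\downarrow0$ transfers both limits in Theorem~\ref{thm:long}, with $k=1$, to the walk.\qed

\appendix
\section{Auxiliary results}\label{sec:app}

The first two lemmas can be found in~\cite[Section~4.2]{LP} and~\cite[Theorem~7.2.1]{SW}. Both hold for nonnegative measurable $f$, and for complex $f$ under absolute integrability.

\begin{lemma}[Mecke equation]\label{lem:mecke}
Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\nu$. Then
\[
 \E\sum f\bigl(x_1,\dots,x_n;\Pi\setminus\{x_1,\dots,x_n\}\bigr)=\int\E f(x_1,\dots,x_n;\Pi)\,\nu(\mathrm dx_1)\cdots\nu(\mathrm dx_n).
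\]
The sum runs over ordered $n$-tuples of distinct points of $\Pi$, where several points at the same location count as distinct.
\end{lemma}

\begin{lemma}[Linear Blaschke--Petkantschin formula]\label{lem:BP}
With the sum taken over the two unit normals of $\mathbf x=(x_1,\dots,x_{d-1})$,
\[
 \int_{(\R^d)^{d-1}}\sum_{u\perp\mathbf x}f(\mathbf x,u)\dd\mathbf x=\int_{\Sph}\int_{(u^\perp)^{d-1}}f(\mathbf x,u)\vol(\mathbf x)\dd\mathbf x\dd u.
\]
\end{lemma}

The last lemma is a multivariate form of Karamata's theorem for monotone functions, with the usual proof.

\begin{lemma}[Tauberian lemma]\label{lem:tauber}
Let $f:(0,\infty)^k\to[0,1]$ be measurable and nonincreasing in each variable, and let $c,j\ge0$. Suppose that, for all $s_1,\dots,s_k>0$ and independent exponential variables $\zeta_i$ with rates $qs_i$,
\[
 \frac{\E f(\zeta_1,\dots,\zeta_k)}{\log^j(1/q)\prod_i\sqrt{\pi qs_i}}\to c,\qquad q\downarrow0.
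\]
Then $T^{k/2}(\log T)^{-j}f(T,\dots,T)\to c$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Take $q=1/T$. The hypothesis says that the Laplace transform of the measure $T^{k/2}(\log T)^{-j}f(Tt)\dd t$ on $(0,\infty)^k$ converges to $c\prod_i\sqrt{\pi/s_i}$. This is the Laplace transform of $c\prod_it_i^{-1/2}\dd t$. By the continuity theorem, the measures converge vaguely. By monotonicity, $f(T,\dots,T)$ lies between the averages of $t\mapsto f(Tt)$ over $[1,1+\varepsilon]^k$ and $[1-\varepsilon,1]^k$. Let $T\to\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

\end{document}
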